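\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Ques}[equation]{Question}

\title{Fuchs' problem for groups of exponent 4:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Swartz and Werner on Fuchs' problem asserts that a finite group of exponent $4$ is the unit group of a ring of characteristic $2$ if it has class at most $2$, or has class $3$ and a good generating sequence. We show that the class $3$ assertion is false as stated, by giving a counterexample of order $2^{14}$. We then add one condition on the squares of the generators in class $3$, and prove the corrected theorem by a short argument that uses no group rings or normal complements. The class $2$ assertion is obtained in full, and so is every class $3$ case in which the original construction produces a ring.
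\end{abstract}

\section{Introduction}

This paper concerns the finite groups of exponent $4$ that arise as unit groups. Groups are finite, and rings are associative and have an identity unless we say otherwise. A group $G$ is \emph{realizable in characteristic $2$} if $G\cong R^\times$ for a ring $R$ of characteristic $2$. Questions of this type are named after Fuchs, who asked for the unit groups of commutative rings.

Chebolu and Lockridge studied the problem for dihedral groups \cite{CLd} and for $p$-groups \cite{CLp}. An older, closely related line of work asks which groups are circle groups of nilpotent rings; see Ault and Watters \cite{AW}. Swartz and Werner \cite{SW} treated exponent $4$ by means of a criterion of Moran and Tench \cite{MT} for normal complements in unit groups of group algebras. Our references to \cite{SW} are to its arXiv version.

We need their notion of a good generating sequence. Put $[a,b]=a^{-1}b^{-1}ab$ and $[a,b,c]=[[a,b],c]$. Call $X=(x_1,\dots,x_n)$ a \emph{base} of $G$ if each $g\in G$ equals exactly one \emph{ordered word} $x_1^{e_1}\cdots x_n^{e_n}$ with $e_i\in\{0,1\}$. We write $\ep(g)=(e_1,\dots,e_n)\in\F_2^n$, call the $x_i$ \emph{letters}, and say that $x_i$ \emph{occurs in} $g$ if $e_i=1$.

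\begin{Def}[{\cite[Definition 1.1]{SW}}]\label{def:good}
A base is a \emph{good generating sequence} if the following hold.
\begin{itemize}
\item[(1)] For $i<j$, the commutator $[x_j,x_i]$ is a letter or is $1$. If it is noncentral, then
\begin{itemize}
\item[(i)] it equals $x_m$ for some $i<m<j$;
\item[(ii)] if $x_i^2$ is noncentral, each noncentral letter occurring in $x_i^2$ has index less than $j$;
\item[(iii)] if $x_j^2$ is noncentral, each noncentral letter occurring in $x_j^2$ has index greater than $i$.
\end{itemize}
\item[(2)] $[x_k,x_i,x_j]=1$ whenever $i<j<k$.
\end{itemize}
\end{Def}

According to \cite[Theorem 1.2]{SW}, a group of exponent $4$ is realizable in characteristic $2$ if it has class at most $2$, or has class $3$ and a good generating sequence. We do not prove this statement at full strength, because its second half is false.

\begin{Thm}\label{thm:counter}
There is a group of order $2^{14}$, exponent $4$ and class $3$ that has a good generating sequence and is not realizable in characteristic $2$.
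\end{Thm}

The difficulty is that (ii) and (iii) say too little about the individual letters of a square. We replace them by the following condition.
\begin{itemize}
\item[(3)] If $x_m$ occurs in $x_k^2$, then $x_m^2=1$, and $x_m$ commutes with every letter whose index lies strictly between $m$ and $k$.
\end{itemize}
Only one consequence of (3) is used.
\begin{itemize}
\item[(3$'$)] $\ep(ux_k^2v)=\ep(uv)+\ep(x_k^2)$ for every $k$ and all ordered words $u$ in $x_1,\dots,x_{k-1}$ and $v$ in $x_{k+1},\dots,x_n$.
\end{itemize}

\begin{Thm}\label{thm:main}
Let $G$ have exponent dividing $4$. Then $G$ is realizable in characteristic $2$ if either
\begin{itemize}
\item[\rm(a)] $G$ has class at most $2$, or
\item[\rm(b)] $G$ has class $3$ and a good generating sequence satisfying {\rm(3)}, or merely {\rm(3$'$)}.
\end{itemize}
Conditions {\rm(ii)} and {\rm(iii)} of Definition \ref{def:good} are not needed in {\rm(b)}.
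\end{Thm}

Condition (3$'$) is necessary for the construction of \cite{SW} to work, so no case that it handles is lost (Remark \ref{rem:exact}). For a good generating sequence, (3) is automatic when the square of each letter is a letter or $1$ (Remark \ref{rem:auto}).

The proof shows that multiplication in $G$ is affine in the coordinates $\ep$. This places $G$ as an affine hyperplane in a ring whose units are exactly that hyperplane. The coordinates, and the idea of moving letters into position, are taken from \cite{SW}. What we remove is the group ring, the Moran--Tench theorem, the passage from a normal complement to an ideal, the induction on word length, and the separate calculation for class $2$. Lemma \ref{lem:ring} is a form of Rump's correspondence between two-sided braces and radical rings \cite{Rump}, \cite[Section 2]{CJO}; we prove it directly. We recall that statement (a) also appears, in the language of circle groups, in a note of Bovdi \cite{Bovdi}, which we have not been able to consult.

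Section \ref{sec:prelim} contains two lemmas, and Section \ref{sec:real} proves Theorem \ref{thm:main}. Section \ref{sec:counter}, which is independent of both, proves Theorem \ref{thm:counter}. Section \ref{sec:questions} gives an example and two questions.

\section{Preliminaries}\label{sec:prelim}

\begin{Lem}\label{lem:ring}
Let $G$ be a group, identified with $\F_2^n$ by a bijection $\ep$. If all left and right multiplications of $G$ are affine maps, then $G$ is the unit group of a ring of characteristic $2$.
\end{Lem}

\begin{proof}
Regard $G$ as the hyperplane of vectors $(1,\ep(g))$ in $R=\F_2^{n+1}$. Choose a basis $B\subseteq G$ of $R$, and extend the group product on $B\times B$ bilinearly to $R$. Each element of $G$ is a sum of an odd number of members of $B$, and affine maps preserve such sums. Hence the bilinear product agrees with the group product on all of $G$. Since $G$ spans $R$, the product is associative, the identity of $G$ is an identity for $R$, and the first coordinate is a ring homomorphism $R\to\F_2$. Every unit therefore has first coordinate $1$, so $R^\times=G$.
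\end{proof}

The next fact is standard.

\begin{Lem}\label{lem:comm}
In a group of exponent dividing $4$ and class at most $3$, every commutator has square $1$.
\end{Lem}

\begin{proof}
Let $c=[b,a]$. Triple commutators are central, so $b^{a^k}=bc^k[c,a]^{\binom k2}$ and
\[
1=(ab)^4=a^4b^{a^3}b^{a^2}b^ab=a^4b^4c^6[c,a]^4[c,b]^{14}=c^2[c,b]^2.
\]
Thus $c^2$ is central. Then $[c,b]^2=[c^2,b]=1$, and so $c^2=1$.
\end{proof}

\section{Realizable groups of exponent 4}\label{sec:real}

Both parts of Theorem \ref{thm:main} follow from one proposition. Given a base and $i<j$, define $d_{ij}$ by
\[
x_jx_i=x_i\,d_{ij}\,x_j.
\]

\begin{Prop}\label{prop:main}
Let $G$ have a base that satisfies {\rm(3)} or {\rm(3$'$)}. Suppose that, for all $i<j$, each letter $x_m$ occurring in $d_{ij}$ has order $2$, and either is central, or has $i<m<j$ and commutes with $x_{i+1},\dots,x_{j-1}$. Then $G$ is realizable in characteristic $2$.
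\end{Prop}

\begin{proof}
If a letter of order $2$ can be commuted to its own place in an ordered word, its only effect is to add $1$ modulo $2$ to its own exponent. In particular, (3) implies (3$'$): the letter $x_k$ does not occur in $x_k^2$, since it would then have order $2$, and the letters that do occur move outwards into $u$ and $v$.

Now let $g=x_1^{e_1}\cdots x_n^{e_n}$ and fix $k$. Then
\[
x_kg=\prod_{i<k}(x_id_{ik})^{e_i}\cdot x_k^{1+e_k}\cdot\prod_{i>k}x_i^{e_i}.
\]
Set aside the central letters of the factors $d_{ik}$. Taking $i=k-1,\dots,1$ in turn, move the other letters of $d_{ik}^{e_i}$ to their own places; they have to pass only letters among $x_{i+1},\dots,x_{k-1}$, with which they commute. We obtain $ux_k^{1+e_k}v$, with $u$ and $v$ as in (3$'$). Apply (3$'$) if $e_k=1$, and then restore the central letters. The result is
\[
\ep(x_kg)=\ep(g)+\ep(x_k)+\sum_{i<k}e_i\,\ep(d_{ik})+e_k\,\ep(x_k^2),
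\]
which is an affine function of $\ep(g)=(e_1,\dots,e_n)$.

The letters generate $G$, so every left multiplication is affine. The hypotheses are unchanged on passing to the opposite group and reversing the base, so every right multiplication is affine too. Lemma \ref{lem:ring} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By Lemma \ref{lem:comm}, $[a^2,b]=[a,b]^2=1$ for all $a,b$. Hence the squares generate a central elementary abelian subgroup $\Phi$, and $G/\Phi$ is elementary abelian. Form a base from representatives of a basis of $G/\Phi$, followed by a basis of $\Phi$. All $d_{ij}$ and $x_k^2$ lie in $\Phi$, so the letters occurring in them are central of order $2$. Proposition \ref{prop:main} applies.

(b) Let $i<j$ and $c=[x_j,x_i]$. By Lemma \ref{lem:comm},
\[
d_{ij}=x_jcx_j^{-1}=c\,[c,x_j],
\]
and both factors have square $1$. By (1), each factor is a letter or $1$, and the second is central. If $c$ is noncentral, then its index lies between $i$ and $j$ by (i), and it commutes with $x_{i+1},\dots,x_{j-1}$ by (2). Again Proposition \ref{prop:main} applies.
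\end{proof}

The proof is complete. Two remarks compare its hypothesis with that of \cite{SW}.

\begin{Rem}\label{rem:exact}
The construction in \cite{SW} uses the operation defined by $\ep(g*h)=\ep(g)+\ep(h)$. It requires the identities $(c(a*b))*c=(ca)*(cb)$ and $((a*b)c)*c=(ac)*(bc)$, which say exactly that multiplication is affine on each side. These identities force (3$'$). Indeed, in the ring of Lemma \ref{lem:ring} we then have $x_ix_j=x_i+x_j+1$, that is, $(1+x_i)(1+x_j)=0$, whenever $i<j$. So $y=1+x_k$ satisfies $uy=y=yv$, and
\[
ux_k^2v=u(1+y^2)v=uv+x_k^2+1,
\]
which is (3$'$).
\end{Rem}

\begin{Rem}\label{rem:auto}
Take a good generating sequence in a group of exponent $4$ and class $3$. Suppose that the letters occurring in $x_k^2$ have order $2$, and that at most one of them is noncentral. Then (3) holds for this $k$. To see this, let $x_m$ be the noncentral letter, and let $j$ lie strictly between $k$ and $m$. By (ii) or (iii), $[x_j,x_k]$ is central, so $[x_j,x_m]=[x_j,x_k^2]=[x_j,x_k]^2=1$.
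\end{Rem}

\section{Not all groups with a good generating sequence are realizable in characteristic 2}\label{sec:counter}

Let $E_{ij}$ denote matrix units. Let $A$ be the nonunital algebra of strictly upper triangular $6\times6$ matrices over $\F_2$, modulo the ideal spanned by $E_{15}$, $E_{26}$, $E_{16}$ and $E_{14}+E_{36}$. Since $A^4=0$, the group $H=1+A$, of order $2^{11}$, has exponent dividing $4$ and class at most $3$. It contains the involutions
\[
g_i=1+E_{i,i+1}\ \ (1\le i\le5),\qquad c_i=1+E_{i,i+2}\ \ (1\le i\le4),
\]
\[
s=1+E_{25},\qquad t=1+E_{14}=1+E_{36}.
\]
Up to the order of the entries, the only nontrivial commutators among them are
\begin{equation}\label{eq:rel}
\begin{gathered}
{[g_{i+1},g_i]}=c_i,\qquad [c_2,g_4]=[c_3,g_2]=s,\\
[c_1,g_3]=[c_4,g_3]=[c_2,g_1]=[c_3,g_5]=t.
\end{gathered}
\end{equation}
Thus $\Omega=\langle c_1c_4,s,t\rangle\cong C_2^3$ is central and lies in the commutator subgroup. Let $G$ be the central product of $H$ with $Z=\langle z_1,z_2,z_3\rangle\cong C_4^3$ in which
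\[
z_1^2=c_1c_4,\qquad z_2^2=s,\qquad z_3^2=t.
\]
Then $G$ has order $2^{14}$, exponent $4$ and class $3$, and $G'=\langle c_1,c_2,c_3,c_4,s,t\rangle$.

\begin{Lem}\label{lem:good}
The sequence $(g_1,c_1,g_2,c_2,g_3,c_3,g_4,c_4,g_5,s,t,z_1,z_2,z_3)$ is a good generating sequence of $G$.
\end{Lem}

\begin{proof}
The exponents of the $z_i$ in an ordered word are determined modulo $H$. The others are then determined successively modulo $A^2$, modulo $A^3$, and in $A$. So the $2^{14}$ ordered words are distinct, and the sequence is a base.

By \eqref{eq:rel}, the commutator of two letters is a letter or $1$, and is noncentral only for the pairs $g_i,g_{i+1}$. For such a pair it is $c_i$, the only letter between them. This gives (i) and (2). Every letter has central square, so (ii) and (iii) are vacuous.
\end{proof}

Note that $g_3z_1^2=g_3c_1c_4=c_1g_3c_4t$. The new letter $t$ violates (3$'$). This is the point at which the proof of \cite[Lemma 3.10]{SW} fails: it assumes that no new letter appears when a square is moved into position.

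Each $g\in G$ has a unique expression
\[
g=g_1^{e_1}\cdots g_5^{e_5}\,\phi,\qquad \phi=c_1^\alpha c_2^\beta c_3^\gamma z\in G'Z,
\]
with exponents in $\{0,1\}$ and $z\in Z$. From \eqref{eq:rel},
\begin{gather}
[g,c_1]=t^{e_3},\qquad [g,c_2]=t^{e_1}s^{e_4},\qquad [g,c_3]=s^{e_2}t^{e_5},\label{eq:gc}\\
\bigl([\phi,g_1],\dots,[\phi,g_5]\bigr)=(t^\beta,s^\gamma,t^\alpha,s^\beta,t^\gamma).\label{eq:phig}
\end{gather}

\begin{Lem}\label{lem:cent}
We have $C_G(G')=G'Z$ and $Z(G)=Z$. For $i=1,3,5$, an element commuting with all of $C_G(g_i)$ lies in $Z\cup g_iZ$.
\end{Lem}

\begin{proof}
The first two claims follow from \eqref{eq:gc} and \eqref{eq:phig}. If $g$ commutes with $C_G(g_i)$, where $i$ is odd, then it commutes with $g_1,g_3,g_5$. As $[g,g_3]\equiv c_2^{e_2}c_3^{e_4}$ modulo $\langle s,t\rangle$, we get $e_2=e_4=0$. Then \eqref{eq:phig} gives $\phi\in Z$. Finally, $g_i$ commutes with two of $c_1,c_2,c_3$, and by \eqref{eq:gc} these force $e_j=0$ for the two odd indices $j\ne i$.
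\end{proof}

We now prove Theorem \ref{thm:counter}. Suppose that $G=R^\times$ with $R$ of characteristic $2$. As in \cite[Section 2]{SW}, we may replace $R$ by the span of $G$. The span $J$ of the elements $1+g$ is then a nilpotent ideal, because the augmentation ideal of $\F_2[P]$ is nilpotent for every finite $2$-group $P$ \cite{Jennings}. Hence
\[
G=1+J.
\]
Put $a_i=1+g_i$. Then $a_i^2=0$, and $a_ia_j=a_ja_i$ unless $|i-j|=1$. Write $\{r,r'\}=rr'+r'r$.

\subsection*{Step 1: If $y\in J$ is central, then $yh=y$ for all $h\in G'$, and $yR$ is central.}

Let $i$ be odd. The unit $1+ya_i$ commutes with $C_G(g_i)$, so by Lemma \ref{lem:cent} it equals $z$ or $g_iz$ for some $z\in Z$. In the second case $(y+z)a_i=1+z$. Since $y+z$ is a central unit, $a_i$ would be central, which is false. So $ya_i$ is central, and so is $yg_i$.

It follows that $yg_ig=ygg_i$, that is, $y[g_i,g]=y$, for all $g\in G$. The elements $h\in G$ with $yh=y$ form a normal subgroup. We have shown that it contains $c_1,\dots,c_4$, so it contains $G'$. Hence $ygg'=yg'g$ for all $g,g'\in G$, and each $yg$ is central.

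\subsection*{Step 2: If $r\in J$ is central and $r^2=0$, then $rJ=Jr=0$.}

For any such $r$, the element $1+r$ lies in $Z$ and has square $1$, so it lies in $\Omega\le G'$. Every element of $\Omega$ is a square in $Z$, so $r=y^2$ for some central $y\in J$.

By Step 1, each $ya_i$ is central, and its square is $0$. So $1+ya_i\in G'$ as well, and Step 1 gives $y(1+ya_i)=y$. Thus $ra_i=0$, or $rg_i=r$. For $z\in Z$, Step 1 applied to $1+z$ and $h=1+r$ gives $rz=r$. Therefore $rg=r$ for all $g\in G$, as required.

\subsection*{Step 3: Commutators with $J^2$.}

Let $\phi\in G'Z$ and $g\in G$. Since $[\phi,g]\in\langle s,t\rangle$, Step 2 gives
\[
\{\phi,g\}=g\phi\,(1+[\phi,g])=1+[\phi,g],
\]
and shows that this element annihilates $J$. By linearity, for $r,r'\in J$ we have
\[
\{\phi,rr'\}=\{\phi,r\}r'+r\{\phi,r'\}=0.
\]
Hence $1+J^2\subseteq C_G(G')=G'Z$. For $r\in J^2$ we may therefore write $1+r=c_1^\alpha c_2^\beta c_3^\gamma z$. Put $\sigma=1+s$ and $\tau=1+t$; these are linearly independent over $\F_2$. Then \eqref{eq:phig} becomes
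\begin{equation}\label{eq:table}
\bigl(\{r,a_1\},\dots,\{r,a_5\}\bigr)=(\beta\tau,\ \gamma\sigma,\ \alpha\tau,\ \beta\sigma,\ \gamma\tau).
\end{equation}

\subsection*{Step 4: The contradiction.}

The products $a_1a_3$ and $a_3a_5$ commute with $a_1,a_3,a_5$, so they are central by \eqref{eq:table}. Their squares are $0$, so by Step 2
\begin{equation}\label{eq:null}
a_1a_3=a_3a_1\quad\text{and}\quad a_3a_5=a_5a_3\quad\text{annihilate $J$ on both sides.}
\end{equation}

The product $a_1a_2$ commutes with $a_4$ and $a_5$. By \eqref{eq:table} it also commutes with $a_1$ and $a_2$, so $a_1a_2a_1=a_2a_1a_2=0$. The same reasoning applies to $a_4a_5$. Expanding $c_1=(g_1g_2)^2$ and $c_4=(g_4g_5)^2$ now gives
\[
c_1=1+\{a_1,a_2\},\qquad c_4=1+\{a_4,a_5\}.
\]
Step 2 gives $(1+c_1c_4)a_3=0$, so $c_1a_3=c_4a_3$. By \eqref{eq:null}, this says that
\begin{equation}\label{eq:first}
a_1a_2a_3=a_5a_4a_3.
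\end{equation}

On the other hand, in any ring of characteristic $2$,
\[
\{a_2a_3,a_4\}+\{a_3a_4,a_2\}+\{a_4a_2,a_3\}=0.
\]
Compare coefficients of $\sigma$ using \eqref{eq:table}. The value of $\beta$ for $a_2a_3$ equals the value of $\gamma$ for $a_3a_4$. Hence $\{a_2a_3,a_1\}=\{a_3a_4,a_5\}$, which by \eqref{eq:null} says that
\begin{equation}\label{eq:second}
a_1a_2a_3=a_3a_4a_5.
\end{equation}
Combining \eqref{eq:null}, \eqref{eq:first} and \eqref{eq:second}, we obtain
\[
c_4a_3=a_3+a_5a_4a_3=a_3+a_3a_4a_5=a_3c_4.
\]
This contradicts $[c_4,g_3]=t\ne1$. Together with Lemma \ref{lem:good}, it proves Theorem \ref{thm:counter}. \qed

\section{An example and open questions}\label{sec:questions}

Theorem \ref{thm:counter} answers the question, raised in \cite[Section 6]{SW}, of whether some group of exponent $4$ and class $3$ fails to be realizable in characteristic $2$. The asymptotic count of realizable groups in \cite{SW} uses only class $2$ and is unaffected. We have not checked the computer counts there against (3$'$).

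In our counterexample all letters occurring in squares have order $2$, so the commutation requirement in (3) cannot simply be deleted. The requirement on orders also matters, at least for the construction.

\begin{Ex}
In $\langle a\rangle\times\langle b\rangle\cong C_4\times C_4$, the sequence $(x_1,x_2,x_3,x_4)=(a,b,a^2b^{-1},b^2)$ is a good generating sequence. Here $x_1^2=x_2x_3$, but $x_1^2x_2=x_3x_4$, so (3$'$) fails. The group is nevertheless realizable by Theorem \ref{thm:main}(a), using a different base.
\end{Ex}

\begin{Ques}
Does Theorem \ref{thm:main}(b) remain true if the requirement $x_m^2=1$ is removed from (3)?
\end{Ques}

\begin{Ques}
What is the least order of a group of exponent $4$ and class $3$ that is not realizable in characteristic $2$?
\end{Ques}

\begin{thebibliography}{9}
\bibitem{AW} J. C. Ault and J. F. Watters, \emph{Circle groups of nilpotent rings}, Amer. Math. Monthly \textbf{80} (1973), 48--52.
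\bibitem{Bovdi} A. Bovdi, \emph{On circle groups of nilpotent rings of characteristic $2$}, Period. Math. Hungar. \textbf{32} (1996).
\bibitem{CJO} F. Ced\'o, E. Jespers and J. Okni\'nski, \emph{Braces and the Yang--Baxter equation}, arXiv:1205.3587.
\bibitem{CLd} S. K. Chebolu and K. Lockridge, \emph{Fuchs' problem for dihedral groups}, arXiv:1607.00687.
\bibitem{CLp} S. K. Chebolu and K. Lockridge, \emph{Fuchs' problem for $p$-groups}, arXiv:1901.10081.
\bibitem{Jennings} S. A. Jennings, \emph{The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. \textbf{50} (1941), 175--185.
\bibitem{MT} L. E. Moran and R. N. Tench, \emph{Normal complements in mod $p$-envelopes}, Israel J. Math. \textbf{27} (1977), 331--338.
\bibitem{Rump} W. Rump, \emph{Braces, radical rings, and the quantum Yang--Baxter equation}, J. Algebra \textbf{307} (2007), 153--170.
\bibitem{SW} E. Swartz and N. J. Werner, \emph{Fuchs' problem for $2$-groups}, arXiv:1904.07901.
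\end{thebibliography}

\end{document}
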